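\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{sciabstract}{\begin{quote} \bf}{\end{quote}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Onset law and derivation of the generalized Kibble-Zurek mechanism across a first-order quantum phase transition in a spinor condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{sciabstract}
When a spin-1 condensate is ramped between its polar and antiferromagnetic phases, spin excitations appear at a quadratic Zeeman energy $q_a$ that seems to scale with the ramp rate $v$ with an exponent near $0.74$. On numerical evidence, this has been attributed to a generalized Kibble-Zurek mechanism. Here, we derive the onset from the full $N$-atom single-mode Hamiltonian with controlled errors. For small detection thresholds, it obeys an explicit equation in both ramp directions and for $N^{-3}\ll v<\pi/\ln N$; above this range there is no onset. Slow ramps give $|q_a|\propto[v\ln(N^3v)]^{2/3}$, so the asymptotic exponent is $2/3$, while the same equation has a slope of $0.73$ at the experimental parameters. We further prove that the generalized energy gap has the exponent $1/2$ and closes as $1/\ln N$. For rates that are not polynomially small in $N$, the phase accumulated across this gap up to the onset tends to $\pi$, which derives the generalized mechanism and fixes its constant.
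\end{sciabstract}

\section*{INTRODUCTION}

A system driven through a continuous phase transition responds only after a delay. The Kibble-Zurek mechanism (KZM) estimates this delay by equating the elapsed time to the inverse energy gap~\cite{Kibble,Zurek,ZDZ}. If the gap closes as $|q|^{\nu}$ and the control parameter $q$ changes at a rate $v$, the response begins at $|q_a|\propto v^{1/(1+\nu)}$.

For first-order transitions, it is less clear which gap should enter this argument. Recent studies connect the delay with the instability of the initial phase, in spinor condensates~\cite{Wheeler}, spin systems~\cite{Zhang,Orona} and dipolar gases~\cite{Wong}. They rely on linearized or semiclassical equations, effective Hamiltonians and simulations.

An antiferromagnetic (AFM) spin-1 condensate allows the question to be tested in the laboratory. Qiu \emph{et al.}~\cite{Qiu} ramped a sodium condensate between the polar and AFM phases and observed a power law for the onset of spin excitations. Their simulation gave the exponent $0.740$, whereas the KZM gives $2/3$. They proposed a generalized KZM based on the gap above the level that overlaps most with the initial state. A fit to this gap gave $\nu=0.371$ and reproduced the onset exponent, and the same prescription was later applied to heat production~\cite{Liang}. Neither exponent was derived, and the universality of the power law for the generalized gap was left open.

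Several relevant ingredients are known. Bogoliubov theory describes the amplification of spin fluctuations in a ramped ferromagnetic condensate~\cite{Lamacraft,Saito,Damski} and the total gain in a sweep through a dynamical instability~\cite{Anglin}. Small initial fluctuations are known to lengthen the Kibble-Zurek delay by a logarithm~\cite{Chesler}, and a rate scale $1/\ln N$ occurs in the many-body Landau-Zener problem~\cite{Altland}. Level spacings close logarithmically near an unstable fixed point~\cite{VuNgoc}, which in spinor condensates marks an excited-state transition~\cite{Feldmann,Niu}. The onset, however, is recorded when a finite fraction of the atoms has left the initial state. Linear theory cannot be taken for granted there, because its neglected terms act on an exponentially growing state.

In this paper, we bound these terms for the exact many-body evolution. The bound holds up to macroscopic depletion and down to the adiabatic scale $v\sim N^{-3}$. It replaces the fitted power law by an explicit onset law with a sharp critical rate. We then determine the generalized gap and show that it carries the same logarithm as the onset, which explains why the generalized KZM works. Finally, we evaluate the onset law at the parameters of Ref.~\cite{Qiu}.

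\section*{RESULTS}

\subsection*{Theoretical analysis}

We consider an even number $N$ of atoms with zero magnetization in the single-mode approximation. Up to a constant, the Hamiltonian is
\begin{equation}
\hat H(q)=c_2\frac{\hat L^2}{2N}+q\,\hat n,\qquad c_2>0,\qquad q(t)=-vt,
\label{H}
\end{equation}
where $\hat L$ is the total spin. The system starts in the ground state at a fixed $q_i>0$. The operator $\hat n$ counts the atoms outside the initial phase, and both ramp directions are covered:
\begin{itemize}
\item From polar to AFM, $\hat n=\hat n_1+\hat n_{-1}$, $q$ is the quadratic Zeeman energy, and we set $\kappa=1/2$.
\item From AFM to polar, $\hat n=\hat n_0$, $q$ is minus the quadratic Zeeman energy, and we set $\kappa=1/4$.
\end{itemize}
We take $\hbar=1$ and measure energies in units of $c=c_2[1+3/(2N)]$, so that $v$ stands for $\hbar v/c^2$. The onset time $t_a$ is the first time at which $\av{\hat n}=\epsilon N$, and $q_a=q(t_a)$. The experiment used $\epsilon=0.02$.

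The initial phase is dynamically unstable for $-2<q<0$. In this region we write $|q|=1-\cos\theta$ with $0<\theta<\pi$, and define
\begin{gather}
\Gamma=\sqrt{|q|(2-|q|)}=\sin\theta,\qquad
\Phi=2\int_0^t\Gamma\,dt'=\frac{\theta-\sin\theta\cos\theta}{v},\label{defs}\\
n_B=\frac{2\kappa}{\Gamma}\,e^{\Phi}.
\end{gather}
Here $\Gamma$ is the growth rate of the unstable mode, and $n_B$ is the population that Bogoliubov theory predicts for $\Phi\gg1$. Our first result compares it with the exact evolution. All proofs are given in Materials and Methods.

\medskip\noindent\textbf{Result 1 (spin population).}
\emph{Fix $0<\delta<1$, and let $N\to\infty$ with $v\to0$ and $N^3v\to\infty$. Uniformly over the times with $-2+\delta\le q<0$ and $\Phi\ge1$,}
\begin{equation}
\left|\frac{\av{\hat n}}{n_B}-1\right|\le C\left(\frac{n_B}{N}+\frac1\Phi\right)+o(1),
\label{main}
\end{equation}
\emph{where $C$ depends only on $q_i$ and $\delta$. At all earlier times, $\av{\hat n}\le Cv^{-1/3}=o(N)$.}
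\medskip

The nonlinear error is thus set by the depleted fraction alone, however long the amplification has lasted. This allows us to locate the onset.

\medskip\noindent\textbf{Result 2 (onset law and critical rate).}
\emph{(a) Let $N\to\infty$ with $N^3v\to\infty$ and $\limsup v\ln N<\pi$. There is an $\epsilon_0>0$, depending only on $q_i$ and this upper limit, such that for each fixed $\epsilon\le\epsilon_0$ the onset occurs at $|q_a|=1-\cos\theta_a$ with}
\begin{equation}
\theta_a-\sin\theta_a\cos\theta_a=v\left[\ln\frac{\epsilon N\sin\theta_a}{2\kappa}+O(\epsilon)+o(1)\right].
\label{onset}
\end{equation}
\emph{(b) For every even $N$, every $0<v\le1$ and all times,}
\begin{equation}
\av{\hat n}\le Cv^{-5}e^{\pi/v},
\label{ceiling}
\end{equation}
\emph{where $C$ depends only on $q_i$. Hence, if $\liminf v\ln N>\pi$, no fixed threshold is ever reached for large $N$.}
\medskip

The rate $\pi/\ln N$ therefore separates ramps with and without an onset. In particular, the onset disappears if $N\to\infty$ at a fixed rate. For $v\ln N\to0$, Eq.~(\ref{onset}) reduces to
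\begin{equation}
|q_a|=\frac12\left[\frac v2\ln(N^3v)\right]^{2/3}[1+o(1)].
\label{slow}
\end{equation}
Multiplying $v$ by a fixed factor $b$ then multiplies $|q_a|$ by $b^{2/3}+o(1)$. The asymptotic exponent is $2/3$ in both directions.

To understand the success of the generalized KZM, we now turn to the spectrum for the polar to AFM ramp. Following Ref.~\cite{Qiu}, let $\Delta E_+$ be the gap between the level with the largest overlap with the initial state and the next higher level. We fix the additive constant in the Hamiltonian as in Eq.~(\ref{HB}) below, so that the polar state has an energy of order one.

\medskip\noindent\textbf{Result 3 (generalized gap).}
\emph{Let $-2+\delta\le q<0$. If $E$ is an eigenvalue for which $\ell$ below exceeds a constant depending only on $\delta$, the distance to the next level is}
\begin{equation}
\Delta E=\frac{2\pi\Gamma}{\ell+O(1)},\qquad \ell=\ln\frac{N\Gamma^2}{|E|+\Gamma}.
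\label{spacing}
\end{equation}
\emph{If $N\to\infty$ and $|q|\ge N^{-o(1)}$, then, uniformly in $q$,}
\begin{equation}
\Delta E_+=\frac{2\pi\sqrt{|q|(2-|q|)}}{\ln N}\,[1+o(1)].
\label{gap}
\end{equation}

Equation~(\ref{gap}) settles the question of Ref.~\cite{Qiu} for this transition. The generalized gap has no anomalous exponent: it scales as $|q|^{1/2}$ at small $|q|$, with a prefactor that vanishes as $1/\ln N$.

This prefactor is what the onset requires. Take $v=N^{-o(1)}$ in Result 2(a), so that $\Phi(t_a)=[1+o(1)]\ln N$. At the ordinary freeze-out time $\hat t=v^{-1/3}$ we have $\Phi=O(1)$ and $|q|=v^{2/3}$, so Eq.~(\ref{gap}) applies from $\hat t$ to $t_a$. Integrating it gives
\begin{equation}
\int_{\hat t}^{t_a}\Delta E_+\,dt\longrightarrow\pi .
\label{pi}
\end{equation}
If also $v\ln N\to0$, then $\Phi(t_a)=\frac43\Gamma t_a[1+o(1)]$, and the gap above the ground state is $\Delta E_{12}=2\Gamma[1+o(1)]$ by Eq.~(\ref{levels}) below. At the onset, therefore,
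\begin{equation}
\Delta E_+\,t_a\longrightarrow\frac{3\pi}{2},\qquad
\frac{\Delta E_{12}\,t_a}{\ln N}\longrightarrow\frac32 .
\label{gkzm}
\end{equation}
The generalized criterion holds with a constant that is independent of the threshold and of $q_i$. The conventional criterion misses the onset by a factor that diverges with $N$.

\subsection*{Comparison with experimental results}

The numbers in this section are obtained by substitution into the formulas above; we have performed no simulation or experiment. Dropping the error terms in Eq.~(\ref{onset}) and differentiating gives the local exponent
\begin{equation}
\beta=\frac{d\ln|q_a|}{d\ln v}
=\frac{F\cot(\theta_a/2)}{2\sin^2\theta_a-(F/\Lambda)\cot\theta_a}
\approx\frac23+\frac{2}{9\Lambda}+\frac{|q_a|}{15},
\label{beta}
\end{equation}
where $F=\theta_a-\sin\theta_a\cos\theta_a$ and $\Lambda=\ln(\epsilon N\sin\theta_a/2\kappa)$. The last form holds for large $\Lambda$ and small $|q_a|$. As $v$ increases, the first correction falls and the second rises, so their sum can stay almost constant.

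We take $N=10^4$, $c_2/h=25.4$~Hz, $\epsilon=0.02$ and $\kappa=1/2$. A rate quoted in Hz/s is made dimensionless by dividing it by $2\pi(c_2/h)^2$. For two rates used in Ref.~\cite{Qiu}, we obtain the following values.
\begin{center}
\begin{tabular}{ccccc}
\hline
rate (Hz/s) & $\theta_a$ & $\Lambda$ & $|q_a|/h$ (Hz) & $\beta$\\
\hline
17.1 & 0.297 & 4.07 & 1.1 & 0.728\\
260 & 0.819 & 4.98 & 8.0 & 0.732\\
\hline
\end{tabular}
\end{center}
The slope is nearly the same at rates that differ by a factor of $15$, which accounts for the appearance of a clean power law. With no fitted parameter, it lies close to the simulated exponent $0.740$ and the measured exponents $0.728\pm0.20$ and $0.723\pm0.25$. Reversing the ramp adds about $\ln2$ to $\Lambda$ and slightly lowers $\beta$, in line with the simulated value $0.734$. Our error terms have unspecified constants, so we cannot resolve the remaining difference of about $0.01$ at this $N$.

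The gap exponent is shifted in the opposite direction. For a level with $|E|$ of order one and small $|q|$, we have $\ell\approx\ln(N|q|)$, and the leading term of Eq.~(\ref{spacing}) has the logarithmic slope $\frac12-1/\ln(N|q|)$. This is $0.36$ at $N=10^4$ and $|q|=0.1$, to be compared with the fitted $0.371$. The comparison is only indicative, since the $O(1)$ term in Eq.~(\ref{spacing}) matters at this size.

\section*{DISCUSSION}

In summary, we have derived the onset of spin excitations across the first-order transition of a spin-1 condensate from the many-body Schr\"odinger equation. The exponents $0.740$ and $0.371$ are effective values, and the asymptotic ones are $2/3$ and $1/2$. The generalized KZM nevertheless captures a real effect, namely a logarithm of $N$ that is shared by the delay and by the spacing of the metastable levels. Equation~(\ref{onset}) can be tested by varying the atom number or the threshold, because for slow ramps $|q_a|^{3/2}/v$ should be nearly linear in $\ln(\epsilon N)$.

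Our results assume a single spatial mode, an initial ground state and no atom loss. Equations~(\ref{pi}) and (\ref{gkzm}) are proved for the polar to AFM ramp with $v=N^{-o(1)}$, while the onset law holds in the wider range of Result 2. We make no claim about other first-order transitions, where nucleation may intervene.

\section*{MATERIALS AND METHODS}

Below, $C$ denotes constants that depend only on $q_i$ and $\delta$, and $f\asymp g$ means $C^{-1}g\le f\le Cg$. Braces denote anticommutators.

\subsection*{Operator identities}

Let $K_+=\hat a_1^\dagger\hat a_{-1}^\dagger$, $K_0=(\hat n_1+\hat n_{-1}+1)/2$, $J_+=(\hat a_0^\dagger)^2/2$ and $J_0=(2\hat n_0+1)/4$, with $K_-=K_+^\dagger$ and $J_-=J_+^\dagger$. For the AFM to polar ramp, we exchange the names $K$ and $J$. In both cases $K_\pm K_\mp=K_0(K_0\mp1)-\gamma$ and $J_\pm J_\mp=J_0(J_0\mp1)-\gamma'$, where $\gamma$ and $\gamma'$ are $-1/4$ and $-3/16$ in some order. We define
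\[
X=K_0=\frac{\hat n}2+\kappa,\quad S=K_0+J_0=\frac N2+\frac34,\quad W=XJ_0,\quad T=K_+J_-,
\]
and
\[
B=\frac{\hat L^2+1}{8S}=\frac WS+\frac{T+T^\dagger}{2S},\quad
Y=i[B,X]=\frac{T-T^\dagger}{2iS},\quad D=2X-B .
\]
Up to a constant, Eq.~(\ref{H}) becomes
\begin{equation}
H=2B+2qX=(2+q)B+qD.
\label{HB}
\end{equation}

The relations above give $[X,T]=T$ and
\begin{align*}
[T,T^\dagger]&=2J_0(X^2-\gamma)-2X(J_0^2-\gamma'),\\
\{T,T^\dagger\}&=2(X^2-\gamma)(J_0^2-\gamma')-2W .
\end{align*}
It follows that
\begin{align}
R&\equiv i[X,Y]=B-W/S,\label{R}\\
Q&\equiv i[B,Y]=B-\{X,B\}/S+e/S,\label{Q}\\
Y^2&=\tfrac12\{D,B\}-\frac{2XBX+B}{S}+\frac{\gamma\gamma'-\gamma J_0^2-\gamma'X^2}{S^2},\label{Cas}
\end{align}
where $e=(\gamma J_0-\gamma'X)/S$ has norm at most $1/4$. For Eq.~(\ref{Cas}) we used $R^2+Y^2=\{T,T^\dagger\}/(2S^2)$ and $\{B,X^2\}=2XBX+R$. These identities are a form of the Hahn algebra of two coupled $su(1,1)$ representations~\cite{Zhedanov}.

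Since $\hat L^2\ge0$, we have $B\ge1/(8S)$. Conjugation by $e^{i\alpha X}$ multiplies $T$ by $e^{i\alpha}$ and preserves positivity. Thus
\begin{equation}
\pm R\le W/S\le X,\qquad \pm Y\le X,\qquad D=2X^2/S+W/S-R\ge0 .
\label{pos1}
\end{equation}
The last term in Eq.~(\ref{Cas}) is at most $1/2$, and $\{X,B\}=\frac12\{D,B\}+B^2$. Hence
\begin{equation}
Y^2\le\tfrac12\{D,B\}+\tfrac12,\qquad \{X,B\}\ge-\tfrac12,\qquad Q\le B+\frac3{4S}\le7B .
\label{pos2}
\end{equation}
In particular, $\|Y\phi\|^2\le2\|X\phi\|\|B\phi\|+\frac12\|\phi\|^2$ for any vector $\phi$.

The exact Heisenberg equations are $\dot X=2Y$ and
\begin{gather}
\dot D=2(2+q)Y,\qquad \dot Y=(2+q)B-qD+r,\qquad \dot B=-2qY,\label{heis}\\
r=\frac2S\left(qX^2-\{X,B\}+e\right).\label{r}
\end{gather}
Dropping $r$ gives the linear theory. If $(\xi,\zeta)$ solves
\begin{equation}
\dot\xi=(2+q)\zeta,\qquad\dot\zeta=-q\xi,
\label{lin}
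\end{equation}
then $(D,Y,B)=(\xi^2,\xi\zeta,\zeta^2)$ solves the linear theory, and such triples span all its solutions.

\subsection*{The rotor form and the lowest levels}

We use the rotor mapping of Ref.~\cite{Barnett}, which we recall for $\kappa=1/2$. Write the Cartesian creation operators as coordinates, so that a state is a homogeneous polynomial of degree $N$, and restrict it to the unit sphere. Then $\hat L^2=-\nabla^2$ and $\hat n=N\sin^2\vartheta+\sin\vartheta\cos\vartheta\,\partial_\vartheta$. Extracting the factor $\exp(Sq\sin^2\vartheta)$ turns $H$ into
\begin{equation}
\frac{1-\nabla^2}{4S}+2Sq\sin^2\vartheta\left(1+\frac q2\cos^2\vartheta\right),
\label{rotor}
\end{equation}
acting on axially symmetric functions that are even about the equator. Its eigenvalues are simple and continuous in $q$. The $N/2+1$ eigenvalues of $H$ are the lowest ones at $q=0$, and hence for every $q$. For $\kappa=1/4$, the Hamiltonian is that for $\kappa=1/2$ at $-q$, plus $2qS$. This exchanges $\sin\vartheta$ and $\cos\vartheta$ in the potential.

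For $0<q\le q_i$, division by $2Sq$ gives a semiclassical operator with Planck constant $(8S^2q)^{-1/2}$. In our symmetry sector it has one nondegenerate well, at the pole or at the equator. The harmonic approximation theorem~\cite{Simon} states that each fixed low-lying eigenvalue equals that of the oscillator at the well, up to a relative error that vanishes with the Planck constant. Thus, for fixed $j=0,1,\dots$,
\begin{equation}
E_j=2\omega(\kappa+j)+o(\omega),\qquad\omega=\sqrt{q(2+q)},\qquad N^2q\to\infty .
\label{levels}
\end{equation}
The estimate is uniform in $q\le q_i$, since the rescaled potential is continuous and monotone in $q$.

\subsection*{Evolution up to the transition point}

Let $\sigma=v^{1/3}$, so that $\sigma\to0$ and $S\sigma\to\infty$ in Result 1. For $q\ge0$ we introduce the norm
\begin{equation}
\|\phi\|_q^2=\|H\phi\|^2+2q\|\phi\|^2\ge4\|B\phi\|^2+4q^2\|X\phi\|^2,
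\label{norm}
\end{equation}
where the inequality follows from Eq.~(\ref{pos2}). This norm cannot increase along any solution of the Schr\"odinger equation, because
\[
\frac{d}{dt}\|\phi\|_q^2=-2v\left\langle\phi\left|\,2\{X,B\}+4qX^2+1\,\right|\phi\right\rangle\le0 .
\]

We first consider $\sigma^2\le q\le q_i$ and carry out the usual adiabatic expansion~\cite{Kato} in this norm. Let $\psi_g$ be the real normalized ground state, $\tilde H=H-E_0$, and $G$ the inverse of $\tilde H$ on the complement of $\psi_g$. Equations~(\ref{levels}) and (\ref{norm}) give
\[
\|\psi_g\|_q\le C\omega,\qquad\|G\phi\|_q\le C\|\phi\|,\qquad\|\dot{\tilde H}\phi\|\le C(v/q)\|\phi\|_q ,
\]
together with $\omega\|\phi\|\le C\|\phi\|_q$. Set $\psi_1=iG\dot\psi_g$. Differentiating $\tilde H\psi_g=0$ and $\tilde H\psi_1=i\dot\psi_g$ yields
\begin{gather*}
\dot\psi_g=-G\dot{\tilde H}\psi_g,\qquad
\ddot\psi_g=-2G\dot{\tilde H}\dot\psi_g-\|\dot\psi_g\|^2\psi_g,\\
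\dot\psi_1=G(i\ddot\psi_g-\dot{\tilde H}\psi_1)-\langle\dot\psi_g|\psi_1\rangle\psi_g .
\end{gather*}
Therefore $\|\psi_1\|_q\le Cv/q$ and $\|\dot\psi_1\|_q\le Cv^2/q^2$. After the dynamical phase is removed from the evolving state $\psi$, the remainder $\phi=\psi-\psi_g-\psi_1$ obeys $i\dot\phi=\tilde H\phi-i\dot\psi_1$. Duhamel's formula and the monotonicity of the norm give
\begin{equation}
\|\psi-\psi_g\|_q\le Cv/q .
\label{adia}
\end{equation}
In particular, $\|B\psi\|\le C\sqrt q$ and $\|X\psi\|\le C/\sqrt q$ in this range.

For $0\le q\le\sigma^2$, the quantity $Z=1+\sigma\|X\psi\|+\|B\psi\|/\sigma$ satisfies $\|Y\psi\|\le CZ$. Hence $\dot Z\le C\sigma Z$ by Eq.~(\ref{heis}). This interval lasts a time $1/\sigma$, so throughout it
\begin{equation}
\|X\psi\|\le C/\sigma,\qquad\|Y\psi\|\le C,\qquad\|B\psi\|\le C\sigma .
\label{init}
\end{equation}
These bounds imply $|\av r|\le C/S$ for all $t\le0$.

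We next find the first moments at $t=0$. In the ground state, stationarity gives $\av Y=0$ and $(2+q)\av B-q\av D=-\av r=o(\omega)$. Combining this with Eqs.~(\ref{HB}) and (\ref{levels}), we obtain $q\av D=\kappa\omega+o(\omega)$ and $(2+q)\av B=\kappa\omega+o(\omega)$. Let $\tau=\sigma t$ and fix a large $\tau_0$. By Eq.~(\ref{adia}), the evolving state at $\tau=-\tau_0$ has
\begin{equation}
\sigma\av D=\kappa\sqrt{2/\tau_0}\,(1+\eta_1),\quad\av Y=\eta_2,\quad\av B/\sigma=\kappa\sqrt{\tau_0/2}\,(1+\eta_3),
\label{match}
\end{equation}
with $\eta_j=O(\tau_0^{-3/2})+o(1)$.

On $-\tau_0\le\tau\le0$, the source $\av r/\sigma$ tends to zero. In the scaled variables, Eq.~(\ref{lin}) tends to $\xi'=2\zeta$, $\zeta'=\tau\xi$, which has the solution
\[
\xi_A=\pi^{1/2}2^{-1/6}(\mathrm{Bi}+i\,\mathrm{Ai})(2^{1/3}\tau),\qquad\zeta_A=\xi_A'/2 .
\]
The Airy asymptotics~\cite{DLMF} show that $2\kappa(|\xi_A|^2,\mathrm{Re}\,\bar\xi_A\zeta_A,|\zeta_A|^2)$ also has the form (\ref{match}). They also show that a solution with $\xi=O(\tau_0^{-1/4})$ and $\zeta=O(\tau_0^{1/4})$ at $-\tau_0$ is bounded at $\tau=0$, uniformly in $\tau_0$. The errors $\eta_j$ are therefore not amplified. Letting $N\to\infty$ and then $\tau_0\to\infty$, we find
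\begin{equation}
(\sigma\av D,\av Y,\av B/\sigma)_{t=0}\longrightarrow2\kappa(|\xi_A|^2,\mathrm{Re}\,\bar\xi_A\zeta_A,|\zeta_A|^2)_{\tau=0}.
\label{zero}
\end{equation}
For later use, we note that $|\xi_A|^2\sim(2\tau)^{-1/2}\exp(\frac{4\sqrt2}3\tau^{3/2})$ as $\tau\to+\infty$.

\subsection*{Evolution in the unstable region}

For $t>0$ we write $p=|q|$ and $s=2-p$, and assume $s\ge\delta$. Equation~(\ref{lin}) reads $\dot\xi=s\zeta$, $\dot\zeta=p\xi$. All coefficients of the linear theory are now nonnegative, so its evolution preserves componentwise inequalities.

\paragraph{Linear growth.}
Consider a nonzero solution with fixed nonnegative values of $\sigma^{1/2}\xi(0)$ and $\sigma^{-1/2}\zeta(0)$. The combinations $A_\pm=(p/s)^{1/4}\xi\pm(s/p)^{1/4}\zeta$ obey
\begin{equation}
\frac{dA_\pm}{d\Phi}=\pm\frac12A_\pm+\mu A_\mp,\qquad\mu=\frac{v}{4\Gamma^3}\le\frac C\Phi .
\label{Apm}
\end{equation}
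Their ratio $\rho=A_-/A_+$ lies in $[-1,1]$ and satisfies $d\rho/d\Phi=-\rho+\mu(1-\rho^2)$. Thus $|\rho|\le C/\Phi$ for $\Phi\ge1$, and $d\ln A_+/d\Phi=\frac12+O(\Phi^{-2})$. On bounded intervals of $\Phi$, the scaled solution converges to its Airy limit. Matching at a large fixed $\Phi$ gives
\begin{equation}
\xi=A_0\sqrt{\frac s{2\Gamma}}\,e^{\Phi/2}[1+O(1/\Phi)+o(1)],
\label{wkb}
\end{equation}
and the same formula for $\zeta$ with $p$ in place of $s$. Here $A_0>0$ is the coefficient of $(2\tau)^{-1/4}e^{\Phi/2}$ in the Airy limit, and it is linear in the scaled initial data.

Let $X_{\rm lin}$ be the solution of the linear theory that starts from the exact first moments at $t=0$. We expand it in products of the two solutions with scaled data $(1,0)$ and $(0,1)$. Equations~(\ref{zero}) and (\ref{wkb}) and the asymptotics of $\xi_A$ then give
\begin{equation}
2X_{\rm lin}=n_B[1+O(1/\Phi)+o(1)] .
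\label{Xlin}
\end{equation}

From now on, $(\xi,\zeta)$ denotes the solution with $\xi(0)=\sigma^{-1/2}$ and $\zeta(0)=\sigma^{1/2}$. With $w=\sigma+\sqrt p$, we have for all $0\le p\le2-\delta$
\begin{equation}
\xi^2\asymp\frac{e^\Phi}w,\quad\zeta^2\asymp we^\Phi,\quad
\int_0^twe^{-\Phi}dt'\le C,\quad\int_0^te^\Phi dt'\le\frac{Ce^\Phi}w .
\label{sizes}
\end{equation}
The last bound follows from $\Phi(t)-\Phi(t')\ge C^{-1}\sqrt{p(t)}\,(t-t')$.

\paragraph{Second moments.}
To control $\av r$, we need second moments that grow no faster than the linear theory predicts. Their equations contain third moments, and estimating those by their size would spoil the growth rate. We use their sign instead. Define
\begin{gather*}
m_0=\av{D^2},\qquad m_1=\tfrac12\av{\{D,Y\}},\qquad m_2=\tfrac12\av{\{D,B\}},\\
m_3=\tfrac12\av{\{B,Y\}},\qquad m_4=\av{B^2}.
\end{gather*}
The identity $\{U,V^2\}=2VUV+[V,[V,U]]$ and Eqs.~(\ref{R}), (\ref{Q}), (\ref{pos1}) and (\ref{pos2}) give
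\begin{align*}
\{B,X^2\}&=2XBX+R\ge-X,\\
\{D,X^2\}&=2XDX-R\ge-X,\\
\{B,\{X,B\}\}&=4BXB-Q\ge-7B,\\
\{D,\{X,B\}\}&=2DBD+2BDB+2R-3Q\ge-2X-21B .
\end{align*}
In the last line we used $\{X,B\}=\frac12\{D,B\}+B^2$. Since $r=-(2/S)(pX^2+\{X,B\}-e)$, every cubic term enters $\{D,r\}$ and $\{B,r\}$ with a negative sign and can be dropped from an upper bound. Together with $\av{Y^2}\le m_2+\frac12$, Eq.~(\ref{heis}) yields the closed system
\begin{equation}
\begin{aligned}
\dot m_0&=4sm_1,\\
\dot m_1&\le3sm_2+pm_0+s+(C/S)(\sqrt{m_0}+\sqrt{m_4}),\\
\dot m_2&=2sm_3+2pm_1,\\
\dot m_3&\le sm_4+3pm_2+p+(C/S)(p\sqrt{m_0}+\sqrt{m_4}),\\
\dot m_4&=4pm_3 .
\end{aligned}
\label{system}
\end{equation}
Each right-hand side is nondecreasing in every $m_j$, and the terms linear in the $m_j$ are solved exactly by $m_j=\xi^{4-j}\zeta^j$.

We claim that $m_j<k(t)\xi^{4-j}\zeta^j$ for all $j$, where $\dot k=C_1we^{-\Phi}k$ and the constants $k(0)\ge1$ and $C_1$ are large. The claim holds at $t=0$ by Eq.~(\ref{init}). Suppose that equality is first reached for some index $j$. At that time, Eq.~(\ref{sizes}) and $Sw\ge1$ bound the remaining terms in Eq.~(\ref{system}) by $Cke^\Phi$ for $j=1$ and by $Ckw^2e^\Phi$ for $j=3$. They vanish for the other indices. On the other hand,
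\[
\dot k\,\xi^3\zeta\asymp C_1ke^\Phi,\qquad\dot k\,\xi\zeta^3\asymp C_1kw^2e^\Phi .
\]
For large $C_1$, the bound thus grows strictly faster than $m_j$ at the first contact, which is impossible. Since $k$ is bounded by Eq.~(\ref{sizes}), we conclude that
\begin{equation}
\|D\psi\|\le C\xi^2,\qquad\|B\psi\|\le C\zeta^2 .
\label{second}
\end{equation}

\paragraph{First moments.}
Equations~(\ref{r}), (\ref{sizes}) and (\ref{second}) give $|\av r|\le Ce^{2\Phi}/S\le(Ce^\Phi/S)\,\xi\zeta$. The linear evolution preserves inequalities and carries $(\xi^2,\xi\zeta,\zeta^2)$ into itself. Duhamel's formula therefore gives
\[
|\av X-X_{\rm lin}|\le\frac CS(\xi^2+\zeta^2)\int_0^te^\Phi dt'\le\frac{Ce^{2\Phi}}{Sw^2}.
\]
For $\Phi\ge1$, the right-hand side is at most $Cn_B^2/N$. With Eq.~(\ref{Xlin}), $\av{\hat n}=2\av X-2\kappa$ and $2\kappa/n_B\le1/\Phi$, this proves Eq.~(\ref{main}). The bound at earlier times follows from Eqs.~(\ref{adia}), (\ref{init}) and (\ref{second}). This completes the proof of Result 1.

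\subsection*{The onset and the critical rate}

We have $v\Phi\to\pi$ as $p\to2$. Under the assumptions of Result 2(a), we can therefore fix $\delta$ such that $n_B/N\to\infty$ at $p=2-\delta$. Choose $\Phi_N\to\infty$ so slowly that $e^{\Phi_N}/\sigma=o(N)$. Up to $\Phi=\Phi_N$, both $\av{\hat n}$ and (for $\Phi\ge1$) $n_B$ are $o(N)$. Afterwards $n_B$ increases, since $d\ln n_B/d\Phi=1+O(1/\Phi)$, and $\av{\hat n}=n_B[1+O(n_B/N)+o(1)]$.

For small $\epsilon$ and a suitable constant $C'$, the threshold is thus not reached while $n_B\le\epsilon N[1-C'\epsilon-o(1)]$. It is exceeded by the time $n_B=\epsilon N[1+C'\epsilon+o(1)]$. Taking logarithms gives Eq.~(\ref{onset}). If $v\ln N\to0$, then $\theta_a\to0$, and Eq.~(\ref{onset}) gives $\frac23\theta_a^3=v\ln(N\sigma)[1+o(1)]$. This is Eq.~(\ref{slow}).

For Result 2(b), we follow the three regions of the ramp for arbitrary $N$ and $v\le1$.

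For $t\le0$, the initial energy is at most that of the Fock state with $\hat n=0$, so $\|\psi\|_q\le C$. Then $\|B\psi\|\le C$ and $d\|X\psi\|/dt\le C(1+\|X\psi\|)^{1/2}$, which gives $\av X\le Cv^{-2}$.

For $0\le p\le2$, Eq.~(\ref{pos2}) gives $r\le3/(2S)\le1$. We compare with the solution of Eq.~(\ref{lin}) that has $\xi(0)=\zeta(0)=1$, for which $\xi\zeta\ge1$. This gives $\av X\le Cv^{-2}(\xi^2+\zeta^2)$. During the first and the last unit of time, $\xi^2+\zeta^2$ grows by a bounded factor. In between, Eq.~(\ref{Apm}) gives $d\ln A_+/d\Phi\le\frac12+\mu$, with $\int\mu\,d\Phi\le\frac12\ln(2/v)$. Each conversion between $A_+$ and $(\xi,\zeta)$ costs a factor $Cv^{-1/4}$. Thus $\av X\le Cv^{-4}e^{\pi/v}$. Because $|\av Y|\le\av X$, a bound of this form persists up to $p=2+v$.

For $p\ge2+v$, the inequality $B\le2X$ gives $U\equiv-\av H\ge2(p-2)\av X$. Hence $\dot U=2v\av X\le vU/(p-2)$, and $U/(p-2)$ does not increase. So $\av X$ stays below $3/v$ times its value at $p=2+v$, which proves Eq.~(\ref{ceiling}).

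\subsection*{The generalized energy gap}

For fixed $q$, a spacing of order $1/\ln N$ is expected from the singular Bohr-Sommerfeld rules of Ref.~\cite{VuNgoc}. We need an estimate that remains uniform as $q\to0$, and we derive it directly from Eq.~(\ref{rotor}). Set
\[
z=\ln\tan(\vartheta/2),\quad u=\sin^2\vartheta=\mathrm{sech}^2z,\quad\lambda=4SE-1,\quad M=2S\Gamma .
\]
The eigenvalue equation on $z\le0$ becomes
\[
\varphi_{zz}+\Omega\varphi=0,\qquad\Omega=u\left[\lambda+M^2u\left(1+\frac ps\,u\right)\right].
\]
We take the regular solution, with $\varphi\to1$ as $z\to-\infty$. The eigenvalues are fixed by $\varphi_z(0)=0$. Let $u_*=(|\lambda|+M)/M^2$, so that $\ln(1/u_*)=\ell+O(1)$ and $u_*$ is small.

With $M_1=M\sqrt{2/s}$, define a continuous angle $\alpha(\lambda)$ by $\tan\alpha=-\varphi_z/(M_1\varphi)$ at $z=0$. The identity $(\varphi_z\varphi_\lambda-\varphi\varphi_{z\lambda})_z=u\varphi^2$ gives
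\begin{equation}
\frac{d\alpha}{d\lambda}=\frac{M_1I}{M_1^2\varphi(0)^2+\varphi_z(0)^2},\qquad I=\int_{-\infty}^0u\varphi^2dz .
\label{alpha}
\end{equation}
We split $I=I_{\rm out}+I_{\rm in}$ at the point $z_1$ where $u=2u_*$.

\paragraph{Outer region.}
For $u\ge2u_*$, we have $\Omega=M^2u^2[1+O(u)+O(u_*/u)]$ and $\Omega\ge M^2u^2/2$. Moreover, $\Omega_z/\Omega$ and its derivative are bounded. Write $\varphi=\mathcal A^{1/2}\Omega^{-1/4}\cos\chi$ and $\varphi_z=-\mathcal A^{1/2}\Omega^{1/4}\sin\chi$. Then
\[
\chi_z=\sqrt\Omega-\frac{\Omega_z}{4\Omega}\sin2\chi,\qquad(\ln\mathcal A)_z=\frac{\Omega_z}{2\Omega}\cos2\chi .
\]
Thus $\cos2\chi=(\sin2\chi)_z/(2\sqrt\Omega)+O(\Omega^{-1/2})$, where $\Omega^{-1/2}\le Cu_*/u$. Integration by parts gives $\ln[\mathcal A(z)/\mathcal A(0)]=O(u_*/u)$ and $\int_{z_1}^0\cos2\chi\,dz=O(1)$. Since $|z_1|=\ell/2+O(1)$, we find
\[
I_{\rm out}=\frac{\mathcal A(0)}{4M}[\ell+O(1)] .
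\]

\paragraph{Inner region.}
We show that $I_{\rm in}\le C\mathcal A(0)/M$. Let
\[
P=(\varphi_z^2+\Omega\varphi^2)_{z_1}=\int_{-\infty}^{z_1}\Omega_z\varphi^2dz .
\]
As $P\asymp\mathcal A(0)Mu_*$, it suffices to prove $P\ge C^{-1}M^2u_*I_{\rm in}$. In this region $\Omega_z=2u\cos\vartheta\,\{\lambda+2M^2u[1+O(u_*)]\}$. We fix a large constant $\lambda_0$ and distinguish three cases.

(i) If $\lambda\ge M$, then $\Omega_z\ge\lambda u\ge M^2u_*u/2$, and the claim follows.

(ii) If $|\lambda|\le\lambda_0M$, then $Mu_*\asymp1$ and $\int_{-\infty}^{z_1}(1+z_1-z)|\Omega|\,dz\le C$. The Volterra equations for the solutions that behave as $1$ and $z-z_1$ at $-\infty$ show that $\varphi$ is bounded, and that both solutions and their derivatives are bounded at $z_1$. Their Wronskian is one, so $P\asymp1$, while $I_{\rm in}\le Cu_*$.

(iii) If $\lambda\le-\lambda_0M$, let $u_0=|\lambda|/M^2\asymp u_*$. For $u\le0.9u_0$ we have $\Omega<0$, so $\varphi$ is positive and increasing. For $0.6u_0\le u\le0.8u_0$ we have $\Omega\le-0.1\lambda_0^2$, so $\varphi$ grows across this interval by at least $\cosh(0.04\lambda_0)$. For large $\lambda_0$, the part of $I_{\rm in}$ from $u\le0.6u_0$ is therefore an arbitrarily small fraction of the part from $0.8u_0\le u\le0.9u_0$. The claim follows because $\Omega_z\ge-2|\lambda|u$ everywhere and $\Omega_z\ge0.3|\lambda|u$ for $u\ge0.6u_0$.

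\paragraph{The level spacing.}
Since $\Omega(0)=M_1^2[1+O(u_*)]$, Eq.~(\ref{alpha}) now gives $d\alpha/d\lambda=[\ell+O(1)]/(4M)$. Consecutive eigenvalues differ by $\pi$ in $\alpha$, and $\ell$ changes by $O(1)$ between them. Their distance is thus $\pi M/(S[\ell+O(1)])$, which is Eq.~(\ref{spacing}). The next rotor level does belong to $H$, because the highest eigenvalue of $H$ is at least $N/C$ while $|E|\ll N$. This lower bound is obtained from an equal superposition of a large fixed number of consecutive Fock states near $X=\delta S/8$.

It remains to locate the level of largest overlap. By Eq.~(\ref{norm}), the initial state $\psi_0$ satisfies $\|H(q)\psi_0\|\le C_0$ for $|q|\le2$, with $C_0$ independent of $N$. At least $3/4$ of its weight therefore lies in $|E|\le2C_0$. For $|q|\ge N^{-o(1)}$, Eq.~(\ref{spacing}) shows that this window contains at most $C\ln N/\Gamma$ levels. The largest weight is then at least $\Gamma/(C\ln N)$, and the level that carries it has $|E|\le C(\ln N/\Gamma)^{1/2}$. For this level $\ell=[1+o(1)]\ln N$, which proves Eq.~(\ref{gap}).

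\end{document}
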